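\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Decay and regularity for the ILW equation]{Decay, regularity and unique continuation for $L^2$ solutions to the Intermediate Long Wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\alpha>0$ we prove that an $L^2$ solution of the intermediate long wave equation belongs to $L^2(|x|^{2\alpha}dx)$ at two different times if and only if its datum belongs to $H^\alpha(\R)\cap L^2(|x|^{2\alpha}dx)$. This removes the regularity assumptions from the theorems of Linares and Ponce and closes the gap between them. Decay on the right at the first time and on the left at the second is enough, and any doubling weight may replace $|x|^\alpha$. The gain of regularity also holds for the Benjamin-Ono equation. Finally, we find the largest possible exponential rate: in depth $\delta$, there is a nonzero solution with $e^{\lambda x}u\in L^2(\R)$ at two different times, $\lambda>0$, if and only if $\lambda\le\pi/\delta$.
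\end{abstract}

\maketitle

\section{Introduction}

We study real solutions of the Intermediate Long Wave (ILW) equation
\begin{equation}\label{ILW}
\partial_tu+\mathcal T_\delta\partial_x^2u+\frac1\delta\partial_xu+u\partial_xu=0,\qquad (x,t)\in\R\times\R.
\end{equation}
Here $\delta>0$ is fixed, and
\[
\mathcal T_\delta g(x)=-\frac1{2\delta}\,{\rm p.v.}\!\int\coth\Big(\frac{\pi(x-y)}{2\delta}\Big)g(y)\,dy,
\]
that is, $\mathcal T_\delta=i\coth(\delta D)$ with $D=-i\partial_x$.

The equation is a model for internal waves in a stratified fluid of finite depth \cite{Jo}, \cite{KKD}. Its limit as $\delta\to\infty$ is the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
\partial_tu-\partial_x|D|u+u\partial_xu=0,
\end{equation}
and its rescaled limit as $\delta\to0$ is the Korteweg-de Vries (KdV) equation, see \cite{ABFS}. It is completely integrable \cite{KAS}, and it has the solitons \cite{Jo}
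\begin{equation}\label{soliton}
\frac{2\lambda\sin(\lambda\delta)}{\cosh(\lambda(x-ct))+\cos(\lambda\delta)},\qquad c=\frac1\delta-\lambda\cot(\lambda\delta),\quad 0<\lambda<\frac\pi\delta.
\end{equation}

We use the following facts on the initial value problem. A real datum in $H^\infty(\R)$ gives a unique global solution in $C^1(\R:H^\infty(\R))$, whose $L^2$-norm is constant \cite{ABFS}. We call these solutions \emph{smooth}. For every $T$, the data-solution map extends continuously to a map $L^2(\R)\to C([-T,T]:L^2(\R))$, see \cite{IS} and \cite{CLOP}. By an \emph{$L^2$ solution} we mean a solution given by this extension. The same facts hold for \eqref{BO}, see \cite{ABFS}, \cite{IK}.

Linares and Ponce \cite{LP1} proved that the ILW flow preserves the space $H^s(\R)\cap L^2(|x|^{2\alpha}dx)$ when $s\ge\max\{\alpha,1/2\}$. Conversely, they showed that a solution with $|x|^\alpha u\in L^2(\R)$ at two times belongs to $H^\alpha(\R)$ in two cases: when $u\in H^{1/6}$ and $\alpha\in[1/6,1/2]$, and when $u\in H^s$ for some $s>3/2$. In \cite{LP2} they proved the corresponding result for the BO equation, for $L^2$ solutions if $\alpha\le1/2$ and for $H^s$ solutions if $3/2<s<\alpha<7/2$. Both papers point out the gap $(1/2,3/2]$, which comes from the need to control $\|\partial_xu\|_\infty$. For equations with stronger dispersion see \cite{ILP}, \cite{FRR} and \cite{FLMPRR}.

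We shall see that no a priori regularity is needed. Call $m:[0,\infty)\to[1,\infty)$ an \emph{admissible weight} if it is continuous and nondecreasing, and $m(2r)\le C_m\,m(r)$ for all $r$. Examples are $(1+r)^\alpha$ and $\log(e+r)$. We write $x_\pm=\max\{\pm x,0\}$. We begin with persistence.

\begin{theorem}\label{persistence}
Let $m$ be admissible, and let $u$ be an $L^2$ solution of \eqref{ILW} whose datum satisfies $m(|D|)u_0\in L^2(\R)$. Then $m(|D|)u\in C(\R:L^2(\R))$. Moreover, for each choice of sign,
\[
m(x_\pm)u_0\in L^2(\R)\quad\Longrightarrow\quad m(x_\pm)u\in C(\R:L^2(\R)).
\]
\end{theorem}

Our main result is the converse.

\begin{theorem}\label{main}
Let $m$ be admissible, and let $u$ be an $L^2$ solution of \eqref{ILW}. Suppose that for some $t_1<t_2$
\begin{equation}\label{hyp}
m(x_+)u(t_1)\in L^2(\R)\qquad\text{and}\qquad m(x_-)u(t_2)\in L^2(\R).
\end{equation}
Then $m(|D|)u$ and $m(|x|)u$ belong to $C(\R:L^2(\R))$. For every compact interval $I\supset[t_1,t_2]$,
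\begin{multline}\label{quant}
\sup_{t\in I}\big(\|m(|D|)u(t)\|_2+\|m(|x|)u(t)\|_2\big)\\
\le C\big(1+\|m(x_+)u(t_1)\|_2+\|m(x_-)u(t_2)\|_2\big),
\end{multline}
where $C$ depends only on $\delta$, $m$, $I$, $t_2-t_1$ and $\|u_0\|_2$.
\end{theorem}

With $m(r)=(1+r)^\alpha$ the two theorems give a complete characterization.

\begin{corollary}\label{cor}
For any $\alpha>0$ and any $L^2$ solution $u$ of \eqref{ILW}, the following are equivalent:
\begin{enumerate}
\item[(a)] $x_+^\alpha u(t_1),\ x_-^\alpha u(t_2)\in L^2(\R)$ for some $t_1<t_2$;
\item[(b)] $|x|^\alpha u(t)\in L^2(\R)$ at two different times;
\item[(c)] $u_0\in H^\alpha(\R)\cap L^2(|x|^{2\alpha}dx)$;
\item[(d)] $u\in C(\R:H^\alpha(\R)\cap L^2(|x|^{2\alpha}dx))$.
\end{enumerate}
\end{corollary}

The BO flow does not preserve large weights \cite{FP}. The gain of regularity still holds for it, which closes the gap in \cite{LP2}.

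\begin{theorem}\label{mainBO}
Let $m$ be admissible. If an $L^2$ solution $u$ of \eqref{BO} satisfies \eqref{hyp} for some $t_1<t_2$, then $m(|D|)u\in C(\R:L^2(\R))$.
\end{theorem}

Since the ILW flow allows every polynomial rate, one may ask how fast a nonzero solution can decay at two times. The next two theorems give the exact exponential rate.

\begin{theorem}\label{exponential}
\begin{enumerate}
\item[(i)] Let $0<\lambda<\pi/\delta$. Every $L^2$ solution of \eqref{ILW} satisfies
\[
\|e^{\lambda x}u(t)\|_2\le e^{Ct}\|e^{\lambda x}u_0\|_2,\qquad t\ge0,\quad C=C(\delta,\lambda,\|u_0\|_2).
\]
\item[(ii)] For every $T>0$ there is a smooth solution $u\not\equiv0$ of \eqref{ILW} such that $e^{\pi x/\delta}u(t)\in L^2(\R)$ for all $t\in[0,T]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{UC}
Let $u$ be an $L^2$ solution of \eqref{ILW}. If there are $\lambda>\pi/\delta$ and $t_1\ne t_2$ such that
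\[
e^{\lambda x}u(t_j)\in L^2(\R),\qquad j=1,2,
\]
then $u\equiv0$.
\end{theorem}

\begin{remark}\hskip10pt
\begin{enumerate}
\item The orientation in \eqref{hyp} cannot be changed. Let $u(t_1)\in L^2\setminus H^\alpha$ have compact support. By Theorem \ref{exponential}, $u(t_2)$ decays exponentially on the right. Together with the symmetry $u(x,t)\mapsto u(-x,-t)$, this rules out the other three choices of signs in Corollary \ref{cor}(a). The same symmetry gives Theorem \ref{UC} with $e^{-\lambda x}$.

\item To prove Theorems \ref{persistence}, \ref{main} and \ref{mainBO}, we replace the projection onto high frequencies by a function of the Lax operator of the BO equation. The terms which require $\|\partial_xu\|_\infty$ then cancel. This operator was used to control high frequencies in \cite{KLV}, and it was applied to the ILW equation, seen as a perturbation of \eqref{BO}, in \cite{CFLOP} and \cite{GL}. Lemma \ref{virialA} is a localized form of the commutation relation behind G\'erard's explicit formula \cite{Ge}.

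\item Theorem \ref{exponential}(i) is the analogue of a theorem of Kato \cite{Ka} for the KdV equation. Kenig, Ponce and Vega \cite{KPV} proved unique continuation for \eqref{ILW} from open sets of space-time. We know of no earlier result for \eqref{ILW} from decay at two times, even for compactly supported solutions. For the KdV equation see \cite{Zh} and \cite{EKPV}.

\item The idea of continuing a reflection coefficient analytically at two times goes back to Zhang \cite{Zh}, see also \cite{Ry}, \cite{AT}. We use the spectral problem of \cite{KAS}. Its direct scattering theory was developed by Perry and Wu \cite{PW}, mostly for small potentials. Here the potential is large and merely square integrable on the left, and we prove the uniqueness statement that we need (Lemma \ref{injective}) directly.

\item We do not prove an analogue of Corollary \ref{cor} for weights such as $e^{|x|^\theta}$, $0<\theta\le1$. Nor do we decide whether Theorem \ref{exponential}(ii) holds with the two-sided weight $e^{\pi|x|/\delta}$.
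\end{enumerate}
\end{remark}

Section 2 collects the notation and the properties of the Lax operator. Section 3 compares the tails of a solution in space and in frequency. Theorem \ref{persistence} is deduced in Section 4, and Theorems \ref{main} and \ref{mainBO} in Section 5. Sections 6 and 7, which do not depend on Sections 3--5, contain the proofs of Theorems \ref{exponential} and \ref{UC}.

\section{Preliminary Results}

\subsection*{Notation and normalization}
We write $\widehat g(\xi)=\int e^{-ix\xi}g\,dx$, $\la g,h\ra=\int g\overline h\,dx$ and $\la\xi\ra=(1+\xi^2)^{1/2}$. The function $q(x,t)=\frac\delta2u(\delta(x+t),\delta^2t)$ solves
\begin{equation}\label{q}
\partial_tq=i\omega(D)q-\partial_x(q^2),\qquad\omega(\xi)=\xi^2\coth\xi.
\end{equation}
Dilations and translations change admissible weights by bounded factors. It therefore suffices to prove the theorems for \eqref{q}, with $\pi$ in place of $\pi/\delta$. We also write \eqref{q} as
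\begin{equation}\label{pert}
\partial_tq=\B(q)+Kq,\qquad\B(q)=\partial_x(|D|q-q^2),
\end{equation}
where $K$ has symbol $i(\omega(\xi)-\xi|\xi|)=O(e^{-|\xi|})$. The BO equation is the case $K=0$, with $q=u/2$.

The convolution kernel $\kappa$ of $i\omega(D)$ is real and odd, and equals $\frac12\partial_x^2\coth(\pi x/2)$ for $x\neq0$. Thus $\kappa$ and its derivatives are $O(e^{-\pi|x|})$ as $|x|\to\infty$. If $q$ is a smooth solution of \eqref{q}, and $\chi(x)$ is real and bounded with bounded derivatives, then
\begin{equation}\label{mass}
\frac d{dt}\int\chi q^2\,dx=2\la i\omega(D)q,\chi q\ra+\frac43\int\chi'q^3\,dx.
\end{equation}

We shall use the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|g\|_4^2\lesssim\|g\|_2\||D|^{1/2}g\|_2.
\end{equation}
If $\psi'\in C_0^\infty(\R)$, the kernel of $\psi(D/N)$ is $O(N(N|x|)^{-j})$ for $x\ne0$ and every $j\ge1$. Hence for $N\ge1$ and $J_1,J_2\subset\R$ with $\dist(J_1,J_2)\ge\epsilon N$,
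\begin{equation}\label{local}
\|\one_{J_1}\psi(D/N)\one_{J_2}\|_{L^2\to L^2}\le C_{\psi,\epsilon,k}N^{-k}\qquad\text{for every }k.
\end{equation}

\subsection*{The Lax pair of the BO equation}
Let $\Pi=\one_{D>0}$, $L^2_+=\Pi L^2$, $H^s_+=\Pi H^s$ and $T_qg=\Pi(qg)$. For real $q$ put $q^+=\Pi q$ and $q^-=q-q^+$, and define
\begin{align*}
\widetilde A_qg&=iD^2g-iD(qg)-iqDg+i(|D|q)g\\
&=iD^2g-2iq^+Dg-2iD(q^-g).
\end{align*}
On $L^2_+$ we consider
\[
L_q=D-T_q,\qquad A_q=\Pi\widetilde A_q.
\]
The next lemma is a form of the Lax pair of \cite{BK} and \cite{Na}, see also \cite{Ge}, \cite{KLV}.

\begin{lemma}\label{lax}
If $q\in H^\infty$ is real, then $A_q\Pi q=\Pi\B(q)$, and $[A_q,L_q]=-T_{\B(q)}$ on $H^\infty_+$.
\end{lemma}

\begin{proof}
The first identity follows from $\Pi(q^2)=(q^+)^2+2\Pi(q^-q^+)$. Let $U=T_{q^+}$ and $Z=T_{q^-}$, and let a prime denote $[D,\cdot\,]$. Then $-iA_q=D^2-2UD-2DZ$, $L_q=D-U-Z$, and
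\begin{align*}
[D^2,L_q]&=-U''-2U'D-2DZ'+Z'',\\
[UD,L_q]&=-U'D-UU'-UDZ+ZUD,\\
[DZ,L_q]&=-DZ'-Z'Z-DZU+UDZ.
\end{align*}
Since $ZU=T_{q^-q^+}$, we get
\[
-i[A_q,L_q]=Z''-U''+2UU'+2Z'Z+2(ZU)'=T_{D(q^2-|D|q)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{virialA}
Let $q\in H^\infty$ and $\chi$ be real, with $\chi'\in C_0^\infty$. For $w\in H^\infty_+$,
\[
\big|\re\la A_qw,\chi w\ra+\re\la\chi'(D-q)w,w\ra\big|\lesssim\|q\|_2\|w\|_2^2\int|\theta|^{1/2}|\widehat{\chi'}(\theta)|\,d\theta.
\]
\end{lemma}

\begin{proof}
Integration by parts shows that the left side vanishes if $A_q$ is replaced by $\widetilde A_q$. Moreover, $(A_q-\widetilde A_q)w=2(1-\Pi)\partial_x(q^-w)$. So the left side is at most $2\|q\|_2\|w\|_2\|\partial_x(1-\Pi)(\chi w)\|_\infty$. If $\xi<0<\eta$, then $|\xi|\le|\xi-\eta|$. Therefore
\begin{align*}
\|\partial_x(1-\Pi)(\chi w)\|_\infty&\lesssim\iint_{\xi<0<\eta}|\widehat{\chi'}(\xi-\eta)||\widehat w(\eta)|\,d\eta\,d\xi\\
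&=\int_0^\infty|\widehat{\chi'}(-\theta)|\int_0^\theta|\widehat w(\eta)|\,d\eta\,d\theta,
\end{align*}
and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\subsection*{A nonlinear frequency projection}
Fix $f\in C^\infty(\R)$ with $0\le f\le1$, $f=0$ on $(-\infty,1]$ and $f=1$ on $[2,\infty)$. Set
\[
\|g\|_{(N)}=\|g\|_2+N^{-1}\|Dg\|_2.
\]
Since $\|g\|_\infty\lesssim N^{1/2}\|g\|_{(N)}$, we have
\begin{equation}\label{Tq}
N^{-1}\|T_qg\|_2\lesssim N^{-1/2}\|q\|_2\|g\|_{(N)}.
\end{equation}
Given $M>0$, let $\mathbb B$ be the ball of real functions with $\|q\|_2<M+2$. For $q\in\mathbb B$ and $N\ge N_0(M)\geq1$, the left side of \eqref{Tq} is at most $\frac12\|g\|_{(N)}$. By the Kato-Rellich theorem, $L_q$ is then self-adjoint with domain $H^1_+$, and
\begin{equation}\label{graph}
L_q\ge-N,\qquad\|g\|_{(N)}\le2\big(\|g\|_2+N^{-1}\|L_qg\|_2\big).
\end{equation}
We define
\[
W_N[q]=f(L_q/N)\Pi q,\qquad E_N[q]=W_N[q]-f(D/N)q.
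\]

\begin{lemma}\label{calculus}
Let $\sigma\in(0,1)$, $k\ge1$, $N\ge N_0(M)$ and $P=\one_{|D|>N^{1-\sigma}}$. The map $E_N:\mathbb B\to H^1_+$ is smooth. If $q,h$ are real, $\|q\|_2\le M$ and $\|h\|_2\le1$, then
\begin{align}
\|E_N[q]\|_{(N)}&\lesssim N^{-1/2}\|Pq\|_2+N^{-k},\label{E0}\\
\|dE_N[q]h\|_{(N)}&\lesssim N^{-1/2}(\|Pq\|_2+\|Ph\|_2)+N^{-k},\label{E1}
\end{align}
with constants depending on $M,\sigma,k$. If in addition $q\in H^\infty$, then $W_N[q]\in H^\infty_+$ and
\begin{equation}\label{cancel}
dW_N[q]\,\B(q)=A_qW_N[q].
\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi\in C_0^\infty(\R)$ equal to $1-f$ on $[-1,\infty)$, and a compactly supported extension $\widetilde\varphi$ to $\C$ with $|\overline\partial\widetilde\varphi(z)|\le C_j|\im z|^j$ for all $j$. The Helffer-Sj\"ostrand formula \cite[Chapter 2]{Da} reads
\begin{equation}\label{HS}
f(L_q/N)=1-\frac1\pi\int_\C\overline\partial\widetilde\varphi(z)R_q(z)\,d^2z,\qquad R_q(z)=(L_q/N-z)^{-1}.
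\end{equation}
By \eqref{graph}, $\|R_q(z)g\|_{(N)}\lesssim|\im z|^{-1}\|g\|_2$ on the support of $\widetilde\varphi$. The $j$-th derivative of $R_q$ with respect to $q$ is a sum of terms
\[
R_q(N^{-1}T_{h_1})R_q\cdots(N^{-1}T_{h_j})R_q.
\]
By \eqref{Tq}, for $j\ge1$ the $j$-th derivative of $q\mapsto f(L_q/N)$ is thus $O(N^{-j/2})$ on $\mathbb B$, as an operator from $L^2_+$ to $(H^1_+,\|\cdot\|_{(N)})$. Since $E_N[q]=(f(L_q/N)-f(L_0/N))\Pi q$, it follows that
\begin{equation}\label{C2}
dE_N\ \text{ and }\ d^2E_N\ \text{ are }\ O(N^{-1/2})\ \text{ on }\mathbb B\text{ in the norm }\|\cdot\|_{(N)}.
\end{equation}

Let $p\in\mathbb B$ satisfy $Pp=0$. Then $f(D/N)p=0$ and $\|p\|_\infty\lesssim N^{(1-\sigma)/2}$. Each application of $L_p$ enlarges the Fourier support by at most $N^{1-\sigma}$, so $\|L_p^j\Pi p\|_2\le C_jN^{(1-\sigma)j}$. Since $f(r)\le|r|^j$, the spectral theorem and \eqref{graph} give $\|E_N[p]\|_{(N)}\le C_jN^{-\sigma j}$. For $j$ large this yields
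\begin{equation}\label{band}
\|E_N[p]\|_{(N)}\lesssim N^{-2k}.
\end{equation}

Now take $p=(1-P)q$. Then \eqref{E0} follows from \eqref{C2} and \eqref{band}. With $h_0=(1-P)h$ and $s=N^{-k}$, Taylor's formula and \eqref{band} give
\[
\|dE_N[p]h_0\|_{(N)}\lesssim s^{-1}\|E_N[p+sh_0]-E_N[p]\|_{(N)}+s\lesssim N^{-k},
\]
and \eqref{E1} follows from \eqref{C2}.

If $q\in H^\infty$, the domain of $L_q^j$ is $H^j_+$, so bounded functions of $L_q$ preserve $H^\infty_+$. By Lemma \ref{lax}, the derivative of $R_q$ in the direction $\B(q)$ is
\[
-R_q[A_q,L_q/N]R_q=[A_q,R_q].
\]
Hence $dW_N[q]\B(q)=[A_q,f(L_q/N)]\Pi q+f(L_q/N)A_q\Pi q$, which is \eqref{cancel}.
\end{proof}

\section{Tail Estimates}

Fix a compact interval $I$, and $M>0$, $\sigma\in(0,1)$, $k\ge1$. For a solution $q$ of \eqref{pert} with $\|q\|_2\le M$, put $v_N=f(D/N)q$ and
\begin{gather*}
a(N)=\sup_{t\in I}\|v_N(t)\|_2,\qquad F(N)=\sup_{t\in I}\|\one_{|D|>N}q(t)\|_2,\\
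\E(N)=N^{-1/2}F(N^{1-\sigma})+N^{-k}.
\end{gather*}
Since $q$ is real,
\begin{equation}\label{Fa}
F(2N)\le\sqrt2\,a(N).
\end{equation}
In this section $N\ge N_0$ with $N_0$ large. The constants, including $N_0$, may depend on $I,M,\sigma,k$ and on the cut-off functions, but not otherwise on $q$.

The first lemma says that, up to errors governed by $\E$, the frequencies above $N$ keep their mass and travel to the left with speed at least $N/2$.

\begin{lemma}\label{transport}
Let $q$ be a smooth solution of the ILW or the BO equation in the form \eqref{pert}. Let $\gamma\in C_0^\infty(\R)$ be real, let $0\le\nu\le1/2$, and set
\[
g(x,t)=\gamma\Big(\frac xN+\nu t\Big),\qquad\chi(x,t)=\int_{-\infty}^{x/N+\nu t}\gamma^2(r)\,dr.
\]
Then for $s<t$ in $I$, with $a=a(N)$, $\E=\E(N)$ and some $c>0$,
\begin{gather}
\big|\|v_N(t)\|_2^2-\|v_N(s)\|_2^2\big|\le C\E(a+\E),\label{T1}\\
\Big[\int\chi|v_N|^2\,dx\Big]_s^t+\frac cN\int_s^t\|gv_N\|_{H^{1/2}}^2\,dt'\le C\E(a+\E).\label{T2}
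\end{gather}
\end{lemma}

\begin{proof}
Let $w=W_N[q]$. By \eqref{cancel},
\[
\partial_tw=A_qw+r,\qquad r=f(D/N)Kq+dE_N[q]Kq.
\]
Lemma \ref{calculus} and the decay of the symbol of $K$ give
\begin{equation}\label{errors}
\|w-v_N\|_{(N)}+\|r\|_2\lesssim\E.
\end{equation}
In particular, replacing $w$ by $v_N$ changes $\|w\|_2^2$ and $\int\chi|w|^2dx$ by $O(\E(a+\E))$. Since $A_q$ is skew-symmetric, \eqref{T1} follows.

Next we apply Lemma \ref{virialA}. Its error term is $O(N^{-3/2}\|w\|_2^2)$, which is $O(\E(a+\E))$ because $a\le F(N^{1-\sigma})$. We have $\partial_x\chi=g^2/N$, $\partial_t\chi=\nu g^2$ and $\re\la g^2Dw,w\ra=\la D(gw),gw\ra$. Thus
\begin{equation}\label{dchi}
\frac d{dt}\int\chi|w|^2dx=-\frac2N\Big\la\Big(D-\frac{\nu N}2-q\Big)(gw),gw\Big\ra+O(\E(a+\E)).
\end{equation}

Write $gw=y+e$, where $y=\one_{D>N/2}(gv_N)$. As $\widehat{v_N}$ is supported in $[N,\infty)$,
\[
\|gv_N-y\|_{(N)}\lesssim M\int_{|\theta|\ge N/2}\Big(1+\frac{|\theta|}N\Big)|\widehat g(\theta)|\,d\theta\lesssim N^{-k}.
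\]
With \eqref{errors} this gives $\|e\|_{(N)}\lesssim\E$, and so $\||D|^{1/2}e\|_2\lesssim N^{1/2}\E$. Let $Y=\||D|^{1/2}y\|_2$. On the support of $\widehat y$ we have $\xi-\nu N/2\ge\xi/2$. Hence
\[
\Big\la\Big(D-\frac{\nu N}2\Big)(gw),gw\Big\ra\ge\frac12Y^2-CN^{1/2}\E Y-CN\E^2.
\]
Since $\|y\|_2\lesssim N^{-1/2}Y$, inequality \eqref{GN} gives
\[
|\la qgw,gw\ra|\le M\|gw\|_4^2\lesssim N^{-1/2}(Y^2+N\E^2).
\]
For $N_0$ large, the inner product in \eqref{dchi} is therefore at least $Y^2/4-CN\E^2$. Finally, $\|gv_N\|_{H^{1/2}}^2\lesssim Y^2+N\E^2$, and integrating \eqref{dchi} we obtain \eqref{T2}.
\end{proof}

\begin{proposition}\label{tails}
Let $q$ be an $L^2$ solution of \eqref{q} with $\|q\|_2\le M$. Let $t,t_0,t_1,t_2\in I$ with $t_1<t_2$, and put $\epsilon=(t_2-t_1)/16$. For $N\ge N_0$,
\begin{align}
a(N)&\lesssim\|\one_{|D|>N}q(t_0)\|_2+\E(N),\label{P1}\\
a(N)&\lesssim_\epsilon\|q(t_1)\|_{L^2(x>\epsilon N)}+\|q(t_2)\|_{L^2(x<-\epsilon N)}+\E(N),\label{P2}
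\end{align}
and
\begin{multline}\label{P3}
\|q(t)\|_{L^2(\pm x>2N)}^2\lesssim\|q(t_0)\|_{L^2(\pm x>N)}^2+\Big|\int_{t_0}^t\|q(s)\|_{L^2(\pm x>N/4)}^2\,ds\Big|\\
+a(N)^2+\E(N)^2.
\end{multline}
Estimates \eqref{P1} and \eqref{P2} also hold for the BO equation.
\end{proposition}

\begin{proof}
Every term is continuous with respect to $q\in C(I:L^2)$. We may thus assume that $q$ is smooth. Estimate \eqref{P1} follows from \eqref{T1} and Young's inequality.

To prove \eqref{P2}, translate time so that $t_1=0$. Take $\nu=1/2$, and $\gamma$ supported in $[2\epsilon,6\epsilon]$ with $\int\gamma^2=1$. Then $\chi(x,t_1)=0$ for $x\le2\epsilon N$, and $\chi(x,t_2)=1$ for $x\ge-2\epsilon N$. By \eqref{T1} and \eqref{T2},
\[
a^2\le\|v_N(t_1)\|_{L^2(x>2\epsilon N)}^2+\|v_N(t_2)\|_{L^2(x<-2\epsilon N)}^2+C\E(a+\E).
\]
Now \eqref{local} gives \eqref{P2}.

By the symmetry $q(x,t)\mapsto q(-x,-t)$, it suffices to prove \eqref{P3} with the plus sign. We use \eqref{mass} with $\chi(x)=f(x/N)$. Its quadratic term equals $\la\mathcal Cq,q\ra$, where $\mathcal C=[\chi,i\omega(D)]$. Let $g=\gamma(x/N)$, where $\gamma$ is supported in $[1/2,4]$ and equals $1$ on $[3/4,3]$.

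The kernel $(\chi(x)-\chi(y))\kappa(x-y)$ of $\mathcal C$ vanishes if $|x-y|<N/4$ and one of $x,y$ lies in the support of $1-g$. Hence
\[
\la\mathcal Cq,q\ra=\la\mathcal C(gq),gq\ra+O(N^{-2k}).
\]
Furthermore,
\[
\frac{|\omega(\xi)-\omega(\eta)|}{|\xi-\eta|}\lesssim\la\xi-\eta\ra^{1/2}\la\xi\ra^{1/2}\la\eta\ra^{1/2},\qquad\int\la\theta\ra^{1/2}|\widehat{\chi'}(\theta)|\,d\theta\lesssim\frac1N.
\]
So $\mathcal C:H^{1/2}\to H^{-1/2}$ has norm $O(1/N)$. The cubic term in \eqref{mass} is $O(N^{-1}M\|gq\|_4^2)$. Altogether,
\begin{equation}\label{flux}
\Big|\frac d{dt}\int\chi q^2\,dx\Big|\lesssim\frac1N\|gq\|_{H^{1/2}}^2+N^{-2k}.
\end{equation}

Split $q=\psi(D/N)q+v_N+\overline{v_N}$, where $\psi(\xi)=1-f(\xi)-f(-\xi)$ has compact support. Applying \eqref{local} to $\psi(\xi)$ and $\xi\psi(\xi)$, we find
\[
\frac1N\|g\psi(D/N)q\|_{H^{1/2}}^2\lesssim\|g\psi(D/N)q\|_{(N)}^2\lesssim\|q\|_{L^2(x>N/4)}^2+N^{-2k}.
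\]
By \eqref{T2} with $\nu=0$, $N^{-1}\int_I\|gv_N\|_{H^{1/2}}^2dt\lesssim a^2+\E^2$. Integrating \eqref{flux} in time gives \eqref{P3}.
\end{proof}

\section{Proof of Theorem \ref{persistence}}

Let $m$ be admissible. There is $\varrho\ge1$ such that $m(sr)\lesssim s^\varrho m(r)$ for $s\ge1$. In Section 3 we choose $\sigma=1/(4\varrho)$ and $k=\varrho+1$, so that for $N\ge1$
\begin{equation}\label{choice}
m(N)\lesssim N^{1/4}m(N^{1-\sigma}),\qquad m(N)N^{-k}\lesssim N^{-1}.
\end{equation}
Let $dm^2$ be the Stieltjes measure of $m^2$. If $\mu$ is a finite measure on $[0,\infty)$ and $c>0$, Fubini's theorem gives
\[
\int_0^\infty\mu((cN,\infty))\,dm^2(N)=\int\big(m(r/c)^2-m(0)^2\big)\,d\mu(r).
\]
By the doubling property,
\begin{equation}\label{fubini}
\int m^2\,d\mu\simeq\mu([0,\infty))+\int_{N_0}^\infty\mu((cN,\infty))\,dm^2(N).
\end{equation}
This also holds for $m_J=\min\{m,J\}$, with constants independent of $J\ge1$.

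\begin{lemma}\label{sum}
Let $q$ be an $L^2$ solution of \eqref{q} with $\|q\|_2\le M$. Suppose that $a(N)\lesssim H(N)+\E(N)$ for $N\ge N_0$, where $H\ge0$ is nonincreasing and
\[
\Lambda^2:=1+H(0)^2+\int_0^\infty H^2\,dm^2<\infty.
\]
Then, for any $t_0\in I$,
\begin{align}
\sup_{t\in I}\|m(|D|)q(t)\|_2&\lesssim\Lambda,\label{S1}\\
\sup_{t\in I}\|m(x_\pm)q(t)\|_2&\lesssim\Lambda+\|m(x_\pm)q(t_0)\|_2.\label{S2}
\end{align}
Estimate \eqref{S1} also holds for the BO equation.
\end{lemma}

\begin{proof}
Since $H$ is nonincreasing, $m(N)H(N)\lesssim\Lambda$. The function
\[
G(R)=\sup_{0\le N\le R}m(N)F(N)
\]
is finite for every $R$. By \eqref{choice},
\begin{equation}\label{mE}
m(N)\E(N)\lesssim N^{-1/4}(G(N)+1).
\end{equation}
Using \eqref{Fa}, we get $m(2N)F(2N)\le C\Lambda+CN^{-1/4}G(N)$ for $N\ge N_0$. The last term is at most $G(N)/2$ once $N$ exceeds a fixed number. Thus $G(R)\le C'\Lambda+G(R)/2$ for all $R$, and $G\lesssim\Lambda$.

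Now \eqref{mE} gives $m(N)\E(N)\lesssim\Lambda N^{-1/4}$. Since $\int_R^{2R}m^{-2}dm^2\le C_m^2$, a dyadic summation shows that
\begin{equation}\label{strong}
\int_{N_0}^\infty(a^2+\E^2)\,dm^2\lesssim\Lambda^2.
\end{equation}
With \eqref{Fa} and \eqref{fubini}, this proves \eqref{S1}.

Let $Y_J(t)=\|m_J(x_\pm)q(t)\|_2^2$, which is continuous in $t$. We integrate \eqref{P3} over $N\ge N_0$ against $dm_J^2\le dm^2$. By \eqref{fubini} and \eqref{strong},
\[
Y_J(t)\lesssim Y_J(t_0)+\Lambda^2+\Big|\int_{t_0}^tY_J(s)\,ds\Big|.
\]
We apply Gronwall's inequality and let $J\to\infty$ to obtain \eqref{S2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{persistence}]
Let $I$ contain $t_0=0$. By \eqref{P1}, Lemma \ref{sum} applies with $H(N)=\|\one_{|D|>N}q(0)\|_2$, and $\Lambda\lesssim1+\|m(|D|)q(0)\|_2$ by \eqref{fubini}. So the norms in the theorem are bounded on $I$.

To obtain continuity we enlarge the weight. The hypotheses have the form $\int m^2d\mu<\infty$ for a finite measure $\mu$ on $[0,\infty)$. Choose $r_j>0$, $j\geq1$, with $r_{j+1}\ge2r_j$ and $\int_{[r_j,\infty)}m^2d\mu\le2^{-j}$. Let $\ell$ be piecewise linear, with $\ell=1$ on $[0,r_1]$ and $\ell(r_j)=j$. Then $\ell m$ is admissible, and the hypotheses hold for $\ell m$. Hence the corresponding norms are bounded on $I$. Since $\ell(r)\to\infty$ and $q\in C(I:L^2)$, the continuity follows.
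\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mainBO}}

Let $I\supset[t_1,t_2]$. By \eqref{P2}, Lemma \ref{sum} applies with
\[
H(N)=\|q(t_1)\|_{L^2(x>\epsilon N)}+\|q(t_2)\|_{L^2(x<-\epsilon N)},
\]
and \eqref{fubini} gives
\[
\Lambda\lesssim1+\|m(x_+)q(t_1)\|_2+\|m(x_-)q(t_2)\|_2.
\]
Thus \eqref{S1} bounds $\|m(|D|)q(t)\|_2$ on $I$, for both equations. For the ILW equation we also use \eqref{S2}, with $t_0=t_1$ for the plus sign and $t_0=t_2$ for the minus sign. This proves \eqref{quant}. Continuity in time follows by enlarging the weight, as in Section 4.\qed

\section{Proof of Theorem \ref{exponential}}

Let $X_b=\{g:e^{bx}g\in L^2\}$, with norm $\|e^{bx}g\|_2$. For $g\in X_b$, $\widehat g(\xi+ib)$ denotes the Fourier transform of $e^{bx}g$, and multipliers act on $X_b$ through their values on $\R+ib$. By the Paley-Wiener theorem, $g\in X_b$ belongs to $X_c$, $c>b$, exactly when $\widehat g$ extends holomorphically to $b<\im\eta<c$ with uniformly bounded $L^2$-norms on horizontal lines.

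\subsection*{Part (i)}
Let $0<\lambda<\pi$ and $\|q\|_2\le M$. By approximation and Fatou's lemma, we may assume that $q(0)\in C_0^\infty$. For $0<\epsilon<1$ set
\[
\phi(x)=\lambda x-\log(1+\epsilon e^{\lambda x}),\qquad\gamma=\sqrt{\phi'},\qquad y=e^\phi q.
\]
Then $e^\phi$ is bounded, $0<\phi'<\lambda$, and all derivatives of $\gamma$ are bounded uniformly in $\epsilon$.

Using an even cut-off, write $\kappa=\kappa_0+\kappa_1$, where $\kappa_0$ is supported in $[-1,1]$ and $\kappa_1$ vanishes near $0$. The operator $e^\phi\kappa_1*(e^{-\phi}\,\cdot)$ has kernel $O(e^{-(\pi-\lambda)|x-x'|})$, so it is bounded on $L^2$. Next, $\widehat{\kappa_0}=i\omega_0$, where $\omega_0$ is real and $\omega_0-\omega$ is a Schwartz function. For $|x-x'|\le2$,
\[
e^{\phi(x)-\phi(x')}=1+\phi'(x)(x-x')+(x-x')^2r(x,x'),
\]
where $r$ and its derivatives are uniformly bounded. As $\omega_0''$ is a symbol of order zero, the last term gives a pseudo-differential operator of order zero. Consequently,
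\[
e^\phi\,i\omega(D)\,e^{-\phi}=i\omega_0(D)-\gamma^2\omega_0'(D)+\mathcal R,
\]
with $\mathcal R$ bounded on $L^2$ uniformly in $\epsilon$. The commutator $[\gamma,\omega_0'(D)]$ is also uniformly bounded, and $\omega_0'(\xi)\ge2|\xi|-C$. By \eqref{mass} with $\chi=e^{2\phi}$ and \eqref{GN},
\[
\frac d{dt}\|y\|_2^2\le-4\||D|^{1/2}(\gamma y)\|_2^2+C\|y\|_2^2+\frac83M\|\gamma y\|_4^2\le C(\lambda,M)\|y\|_2^2.
\]
We conclude by integrating and letting $\epsilon\to0$.\qed

\subsection*{Part (ii)}
Consider $\eta=\xi+ib$ with $0\le b<\pi$. Near $i\pi$ we have $\omega(\eta)=-\pi^2/(\eta-i\pi)+O(1)$, and the polar term has negative imaginary part. For $|\xi|\ge1$ we have $\omega(\eta)={\rm sgn}(\xi)\eta^2+O(1)$. So there is $C_0>0$, independent of $b$, with
\[
\im\omega(\eta)\le C_0(1+|\xi|).
\]
Let $\mathcal Y$ be the real Banach space of continuous functions $\Phi$ on $[0,T]\times\{0\le\im\eta<\pi\}$ which are holomorphic in $0<\im\eta<\pi$, satisfy $\Phi(t,-\xi)=\overline{\Phi(t,\xi)}$ for real $\xi$, and have finite norm
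\[
\|\Phi\|_{\mathcal Y}=\sup_{t,\eta}\,(1+|\xi|)^2e^{(1+2C_0t)(1+|\xi|)}|\Phi(t,\eta)|.
\]
We solve \eqref{q} backward from $t=T$, in the form
\[
\Phi(t,\eta)=\epsilon e^{i(t-T)\omega(\eta)-\eta^2}+\frac{i\eta}{2\pi}\int_t^Te^{i(t-s)\omega(\eta)}\int_\R\Phi(s,\theta)\Phi(s,\eta-\theta)\,d\theta\,ds.
\]
For $s\ge t$ we have $|e^{i(t-s)\omega(\eta)}|\le e^{C_0(s-t)(1+|\xi|)}$. In particular, the first term is $O(\epsilon)$ in $\mathcal Y$. The inner integral is bounded by
\[
C\|\Phi\|_{\mathcal Y}^2(1+|\xi|)^{-2}e^{-(1+2C_0s)(1+|\xi|)},
\]
and $|\eta|\int_t^Te^{-C_0(s-t)(1+|\xi|)}ds\lesssim1$. So the second term comes from a bounded bilinear map on $\mathcal Y$. For small $\epsilon>0$, the contraction principle gives a solution $\Phi=\widehat q$. Then $q$ is a nonzero smooth solution with $\sup_{0\le b<\pi}\|q(t)\|_{X_b}<\infty$ for $t\in[0,T]$. By Fatou's lemma, $q(t)\in X_\pi$.\qed

\section{Proof of Theorem \ref{UC}}

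\subsection*{The spectral problem}
Define
\[
\zeta(\eta)=\frac\eta{1-e^{-2\eta}},\qquad p_z(\eta)=\eta-z(1-e^{-2\eta})=(1-e^{-2\eta})(\zeta(\eta)-z).
\]
Observe that
\begin{equation}\label{zeta}
\omega(\eta)=2\eta\zeta(\eta)-\eta^2,\qquad e^{-2\eta}\zeta(\eta)=\zeta(\eta)-\eta.
\end{equation}
The spectral problem of \cite{KAS}, for a Jost function $1+n$ normalized at $+\infty$, is
\begin{equation}\label{jost}
p_z(D)n=q(1+n).
\end{equation}

\begin{lemma}\label{univalent}
The function $\zeta$ is injective on $S=\{0<\im\eta<\pi\}$. Hence $p_z$ has at most one zero in $S$, and such a zero is simple.
\end{lemma}

\begin{proof}
On $S$ we have $1-e^{-2\eta}\notin(-\infty,1]$. So $\vartheta=\log\eta-\log(1-e^{-2\eta})$ is defined with principal branches, and $\zeta=e^\vartheta$. For $\eta=\xi+ib$,
\[
\im\vartheta'(\eta)=\im\Big(\frac1\eta-\coth\eta\Big)=\frac{\sin b\cos b}{\sinh^2\xi+\sin^2b}-\frac b{\xi^2+b^2}<0,
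\]
because $\xi^2\sin b\cos b\le b\sinh^2\xi$ and $b\cos b<\sin b$. As $S$ is convex, $\vartheta$ is injective. Also, $\im\vartheta$ decreases along horizontal lines and tends to $0$ as $\xi\to+\infty$. Thus $0<\im\vartheta<2\pi$, and $e^\vartheta$ is injective.
\end{proof}

Fix $b\in(0,\pi)$. For $\eta=\xi+ib$,
\begin{equation}\label{line}
|1-e^{-2\eta}|\simeq_b1+e^{-2\xi},\qquad|\zeta(\eta)-\xi_+|\le C_b,\qquad\lim_{\xi\to-\infty}\zeta(\eta)=0.
\end{equation}
By Lemma \ref{univalent}, $\Gamma_b=\{0\}\cup\zeta(\R+ib)$ is a simple arc from $0$ to $\infty$. So $\mathcal O_b=\C\setminus\Gamma_b$ is connected, and $\mathcal O_b\cup\mathcal O_c=\C\setminus\{0\}$ for $b\ne c$. Let
\[
\mathcal D_b=\{n\in X_b:\ Dn,\ e^{-2D}n\in X_b\}.
\]
For $z\in\mathcal O_b$, \eqref{line} shows that $p_z(D):\mathcal D_b\to X_b$ has a bounded inverse $G_z$, which is holomorphic in $z$. Put $\tau(z)=\|1/p_z(\cdot+ib)\|_2$. Then
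\begin{equation}\label{Linf}
\|e^{bx}G_zg\|_\infty\le\tau(z)\|g\|_{X_b}.
\end{equation}
If $\|q\|_2\le M$, the operator $qG_z$ is Hilbert-Schmidt on $X_b$, with norm at most $M\tau(z)$. By \eqref{line}, $\tau(z)\lesssim_b\dist(z,[0,\infty))^{-1/2}$ when this distance is large. We can therefore choose $R=R(b,M)$ so that
\[
\Sigma_b=\{z:\dist(z,[0,\infty))>R\}\subset\mathcal O_b,\qquad(M+1)\tau\le\tfrac12\ \text{ on }\Sigma_b.
\]
By the analytic Fredholm theorem, $1-qG_z$ is invertible for all $z\in\mathcal O_b$ outside a discrete subset of $\mathcal O_b$. We call such $z$ \emph{$b$-regular}.

Assume that $q$ is real and that $q\in X_c$ for all $c\in[0,\pi)$. Then
\[
n_b(z)=G_z(1-qG_z)^{-1}q
\]
is meromorphic in $\mathcal O_b$ with values in $\mathcal D_b$. At $b$-regular points it is the only solution of \eqref{jost} in $\mathcal D_b$. By \eqref{Linf}, $q(1+n_b(z))\in X_c$ for $b\le c<\pi$. By Lemma \ref{univalent}, $\zeta(\eta)\in\mathcal O_b$ when $b<\im\eta<\pi$. Hence
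\[
\beta_b(\eta;q)=\int e^{-ix\eta}\,q\,\big(1+n_b(\zeta(\eta))\big)\,dx
\]
is meromorphic in $b<\im\eta<\pi$. It plays the role of the reflection coefficient.

\begin{lemma}\label{evolution}
Let $q$ be an $L^2$ solution of \eqref{q} with $\|q\|_2\le M$ and $q(0)\in X_\pi$. If $b<\im\eta_0<\pi$ and $z=\zeta(\eta_0)\in\Sigma_b$, then
\[
\beta_b(\eta_0;q(t))=e^{it\omega(\eta_0)}\beta_b(\eta_0;q(0)),\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
Approximate $q(0)$ in $L^2\cap X_\pi$ by $C_0^\infty$ data of $L^2$-norm at most $M$. The solutions converge in $L^2$. By Theorem \ref{exponential}(i), at time $t$ they are bounded in every $X_c$, $0\le c<\pi$, so by H\"older's inequality they converge in each of these spaces. Then $\beta_b$ converges as well. We may thus assume that $q(0)\in C_0^\infty$.

The three lines theorem gives
\[
\|e^{\theta cx}g\|_{H^{(1-\theta)s}}\lesssim\|g\|_{X_c}^\theta\|g\|_{H^s}^{1-\theta},\qquad0<\theta<1.
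\]
It follows that $q$, $\partial_tq$ and all their $x$-derivatives belong to $C([0,\infty):X_c)$ for $0\le c<\pi$. The same is true of
\[
V=\zeta(D)q\qquad\text{and}\qquad e^{-2D}V=V-Dq,
\]
see \eqref{zeta}. Differentiating \eqref{jost}, we see that $n=n_b(z)$ and its $x$-derivatives belong to $C^1([0,\infty):\mathcal D_b)$.

Consider the operators
\begin{gather*}
\mathcal A=p_z(D)-q=(D-q-z)+ze^{-2D},\\
B=-iD^2+2izD+2iV,\qquad\widetilde B=B-2i(Dq).
\end{gather*}
They act on sums of constants and of functions with all derivatives in $\mathcal D_b$, with $e^{-2D}1=1$. On the Fourier side one sees that $e^{-2D}(Vy)=(e^{-2D}V)(e^{-2D}y)$, so $e^{-2D}B=\widetilde Be^{-2D}$. Using \eqref{zeta}, we compute
\begin{align*}
\mathcal AB-\widetilde B\mathcal A&=[D-q,B]+2i(Dq)(D-q-z)\\
&=2i(DV)-i(D^2q)-2iq(Dq)=i\omega(D)q-\partial_x(q^2).
\end{align*}
This is the operator of multiplication by $\partial_tq$. From $\mathcal A(1+n)=0$ we obtain
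\[
\mathcal A\,\partial_tn=(\partial_tq)(1+n)=\mathcal AB(1+n).
\]
Both $\partial_tn$ and $B(1+n)$ lie in $\mathcal D_b$, where $\mathcal A$ is injective. Therefore
\[
\partial_tn=i(2zD-D^2)n+2iV(1+n).
\]

Let $g=p_z(D)n=q(1+n)$ and $h=V(1+n)$. On the line $\im\eta=b$,
\[
\widehat g(\eta,t)-\widehat g(\eta,0)=\int_0^t\Big(i(2z\eta-\eta^2)\widehat g(\eta,s)+2ip_z(\eta)\widehat h(\eta,s)\Big)ds.
\]
We have $g,h\in C([0,\infty):X_c)$ for $b\le c<\pi$. After multiplication by $e^{-\eta^2}$, both sides thus belong to the Hardy space of each strip $b<\im\eta<c$, and they agree in these strips. At $\eta=\eta_0$ we have $p_z(\eta_0)=0$ and $2z\eta_0-\eta_0^2=\omega(\eta_0)$. Since $\widehat g(\eta_0,t)=\beta_b(\eta_0;q(t))$, the lemma follows.
\end{proof}

\begin{lemma}\label{injective}
Let $q\in L^2\cap X_\pi$ be real. If $\beta_b(\,\cdot\,;q)\equiv0$ for every $b\in(0,\pi)$, then $q=0$.
\end{lemma}

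\begin{proof}
\emph{Step 1.} We claim that if $z$ is $b$-regular, then $n_b(z)$ belongs to $\mathcal D_c$ and solves \eqref{jost} in $X_c$, for every $c\in[b,\pi)$.

Let $g=q(1+n_b(z))$. Then $\widehat g$ is holomorphic in $b<\im\eta<\pi$. By Lemma \ref{univalent}, $p_z$ has at most one zero there, which is simple, and by hypothesis $\widehat g$ vanishes at it. So $\widehat g/p_z$ is holomorphic in this strip. Moreover, $p_z\neq0$ on $\R+ib$. Since $z\ne0$, we have $|p_z(\eta)|\gtrsim1+|\xi|+e^{-2\xi}$ in the strip when $\xi=\re\eta$ is large in absolute value. The claim follows from the Paley-Wiener theorem.

\smallskip
\emph{Step 2.} By Step 1 and uniqueness, $n_b(z)=n_c(z)$ whenever $z$ is both $b$-regular and $c$-regular. Fix $\varphi\in C_0^\infty(\R)$. The functions $\int n_b(z)\varphi\,dx$ are then restrictions of a single function $\Theta$, meromorphic in $\C\setminus\{0\}$.

\smallskip
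\emph{Step 3.} We show that $\Theta$ is bounded. Almost every $z\in\C$ is nonreal and $1/j$-regular for all integers $j\ge1$. For such $z$, one and the same function $n$ lies in $\mathcal D_c$ and solves \eqref{jost} for all $c\in(0,\pi)$. There are exactly two values $c\in(0,\pi)$ for which $ze^{-2ic}$ is real, and they differ by $\pi/2$. Choose one with $|c-\im z|\ge\pi/4$. The function $y=e^{cx}n$ satisfies
\[
\big(D+ze^{-2ic}e^{-2D}-q\big)y+(ic-z)y=e^{cx}q.
\]
The operator in the first parentheses is symmetric on $L^2$. Pairing with $y$ and taking imaginary parts, we get $\|y\|_2\le\frac4\pi\|q\|_{X_c}$. Hence
\[
|\Theta(z)|\le\frac4\pi\sup_{0<c<\pi}\|q\|_{X_c}\|e^{-cx}\varphi\|_2<\infty.
\]

Thus all singularities of $\Theta$ are removable, and $\Theta$ is constant by Liouville's theorem. By \eqref{Linf}, $\Theta(z)\to0$ as $z\to-\infty$. As $\varphi$ is arbitrary, $n_b\equiv0$, and \eqref{jost} gives $q=0$.
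\end{proof}

\begin{proof}[Proof of Theorem \ref{UC}]
After a translation in time, $q(0),q(T)\in X_\lambda$ with $T>0$ and $\lambda>\pi$. Let $M\ge\|q\|_2$, and fix $b\in(0,\pi)$.

The function $1/\zeta$ has a simple zero at $i\pi$. So for large $|z|$ the equation $\zeta(\eta)=z$ has a holomorphic solution $\eta(z)$, and by \eqref{zeta}
\begin{equation}\label{pole}
\eta(z)=i\pi+\frac{i\pi}{2z}+O(|z|^{-2}),\qquad\omega(\eta(z))=2\pi iz+O(1).
\end{equation}
Increase $R$ so that $\eta(z)$ is defined on $\Sigma_b$ and $\im\eta(z)$ stays in a compact subinterval of $(b,\lambda)$. For $t\in\{0,T\}$, let $n_b(z,t)$ correspond to $q(t)$. By \eqref{Linf}, $q(t)(1+n_b(z,t))$ is bounded in $X_b\cap X_\lambda$, uniformly for $z\in\Sigma_b$. Hence the two functions
\[
\Psi_t(z)=\int e^{-ix\eta(z)}q(t)\big(1+n_b(z,t)\big)\,dx,\qquad t\in\{0,T\},
\]
are bounded and holomorphic in $\Sigma_b$.

In a neighborhood of a large negative $z$ we have $\im\eta(z)<\pi$, and there $\Psi_t(z)=\beta_b(\eta(z);q(t))$. By Lemma \ref{evolution}, $\Psi_T=e^{iT\omega(\eta(z))}\Psi_0$ in that neighborhood, and therefore in the connected set $\Sigma_b$. By \eqref{pole},
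\[
|\Psi_0(z)|\lesssim\min\{1,e^{2\pi T\re z}\},\qquad z\in\Sigma_b.
\]
So $\Psi_0$ is bounded and holomorphic in a neighborhood of the half-plane $\im z\le-2R$, and
\[
\int_\R\frac{\log|\Psi_0(s-2iR)|}{1+s^2}\,ds=-\infty.
\]
This integral is finite for every bounded holomorphic function in the half-plane that does not vanish identically. Hence $\Psi_0\equiv0$.

It follows that $\beta_b(\,\cdot\,;q(0))$ vanishes on an open set, and thus identically. Since $b$ was arbitrary, Lemma \ref{injective} gives $q(0)=0$, and so $q\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFS} L. Abdelouhab, J. L. Bona, M. Felland and J.-C. Saut, \emph{Nonlocal models for nonlinear, dispersive waves}, Phys. D \textbf{40} (1989), 360--392.

\bibitem{AT} I. Alvarez-Romero and G. Teschl, \emph{On uniqueness properties of solutions of the Toda and Kac-van Moerbeke hierarchies}, arXiv:1610.08346.

\bibitem{BK} T. L. Bock and M. D. Kruskal, \emph{A two-parameter Miura transformation of the Benjamin-Ono equation}, Phys. Lett. A \textbf{74} (1979), 173--176.

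\bibitem{CFLOP} A. Chapouto, J. Forlano, G. Li, T. Oh and D. Pilod, \emph{Intermediate long wave equation in negative Sobolev spaces}, arXiv:2311.08142.

\bibitem{CLOP} A. Chapouto, G. Li, T. Oh and D. Pilod, \emph{Deep-water limit of the intermediate long wave equation in $L^2$}, arXiv:2311.07997.

\bibitem{Da} E. B. Davies, \emph{Spectral Theory and Differential Operators}, Cambridge University Press, 1995.

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{On uniqueness properties of solutions of the $k$-generalized KdV equations}, J. Funct. Anal. \textbf{244} (2007), 504--535.

\bibitem{FLMPRR} G. Fonseca, F. Linares, A. J. M\'endez, G. Ponce, O. Ria\~no and G. Rodr\'iguez-Blanco, \emph{From decay to regularity: the dispersion generalized Benjamin-Ono equation}, arXiv:2611.20341.

\bibitem{FP} G. Fonseca and G. Ponce, \emph{The IVP for the Benjamin-Ono equation in weighted Sobolev spaces}, J. Funct. Anal. \textbf{260} (2011), 436--459.

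\bibitem{FRR} G. Fonseca, O. Ria\~no and G. Rodr\'iguez-Blanco, \emph{Decay and regularity properties for the dispersion generalized Benjamin-Ono equation}, arXiv:2608.10767.

\bibitem{GL} L. Gassot and T. Laurens, \emph{Global well-posedness for the ILW equation in $H^s(\mathbb T)$ for $s>-\frac12$}, arXiv:2506.05149.

\bibitem{Ge} P. G\'erard, \emph{An explicit formula for the Benjamin-Ono equation}, Tunis. J. Math. \textbf{5} (2023), 593--603.

\bibitem{IS} M. Ifrim and J.-C. Saut, \emph{The lifespan of small data solutions for Intermediate Long Wave equation (ILW)}, arXiv:2305.05102.

\bibitem{IK} A. D. Ionescu and C. E. Kenig, \emph{Global well-posedness of the Benjamin-Ono equation in low-regularity spaces}, J. Amer. Math. Soc. \textbf{20} (2007), 753--798.

\bibitem{ILP} P. Isaza, F. Linares and G. Ponce, \emph{On decay properties of solutions of the $k$-generalized KdV equation}, Comm. Math. Phys. \textbf{324} (2013), 129--146.

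\bibitem{Jo} R. I. Joseph, \emph{Solitary waves in a finite depth fluid}, J. Phys. A \textbf{10} (1977), L225--L227.

\bibitem{Ka} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, Adv. Math. Suppl. Stud. \textbf{8} (1983), 93--128.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Uniqueness properties of solutions to the Benjamin-Ono equation and related models}, J. Funct. Anal. \textbf{278} (2020), 108396.

\bibitem{KLV} R. Killip, T. Laurens and M. Vi\c san, \emph{Sharp well-posedness for the Benjamin-Ono equation}, Invent. Math. \textbf{236} (2024), 999--1054.

\bibitem{KAS} Y. Kodama, M. J. Ablowitz and J. Satsuma, \emph{Direct and inverse scattering problems of the nonlinear intermediate long wave equation}, J. Math. Phys. \textbf{23} (1982), 564--576.

\bibitem{KKD} T. Kubota, D. R. S. Ko and L. D. Dobbs, \emph{Weakly nonlinear, long internal gravity waves in stratified fluids of finite depth}, J. Hydronautics \textbf{12} (1978), 157--165.

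\bibitem{LP1} F. Linares and G. Ponce, \emph{On decay and asymptotic properties of solutions to the Intermediate Long Wave equation}, arXiv:2406.19111.

\bibitem{LP2} F. Linares and G. Ponce, \emph{On decay and regularity properties of solutions to the Benjamin-Ono equation}, arXiv:2509.06816.

\bibitem{Na} A. Nakamura, \emph{B\"acklund transform and conservation laws of the Benjamin-Ono equation}, J. Phys. Soc. Japan \textbf{47} (1979), 1335--1340.

\bibitem{PW} P. Perry and Y. Wu, \emph{The direct scattering transform for the intermediate long wave equation}, arXiv:2609.32598.

\bibitem{Ry} A. Rybkin, \emph{Spatial analyticity of solutions to integrable systems. I. The KdV case}, arXiv:1109.6084.

\bibitem{Zh} B.-Y. Zhang, \emph{Unique continuation for the Korteweg-de Vries equation}, SIAM J. Math. Anal. \textbf{23} (1992), 55--71.

\end{thebibliography}

\end{document}
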